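# A short proof of Guo's theorem on the velocity of random walks in mixing environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo proved that a uniformly elliptic random walk in a strongly mixing environment on $\mathbb Z^d$ has a limiting velocity with at most two possible values, and that for $d\ge5$ at most one of these is nonzero. We give a short, self-contained proof. It needs no approximate renewal theory and no coupling, and it gives the second assertion for all $d\ge4$.

## 1. Introduction

### The theorem

Let $d\ge2$. An environment $\omega$ assigns to each $x\in\mathbb Z^d$ a probability vector $\omega_x=(\omega(x,e))_{|e|=1}$. Given $\omega$, the walk $(X_n)$ starts at $0$ and steps from $x$ to $x+e$ with probability $\omega(x,e)$. The environment has a translation-invariant law $P$, with expectation $E$. We assume uniform ellipticity: for some $\kappa>0$, almost surely $\omega(x,e)\ge\kappa$ for all $x,e$.

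Let $\mathbb P$ be the law of the walk averaged over $P$, with expectation $\mathbb E$. For a unit vector $\ell$ put $A_\ell=\{X_n\cdot\ell\to\infty\}$.

Distances on $\mathbb Z^d$ are measured in the $\ell^1$ norm $\|\cdot\|$. The mixing condition involves constants $r\in\mathbb N$ and $\gamma,C_0\in(0,\infty)$. Write
$$I(\Delta,A)=\sum_{x\in\Delta,\;y\in A}e^{-\gamma\|x-y\|}.$$

**Condition $(*)$.** For all finite $\Delta\subset V\subset\mathbb Z^d$ with $\operatorname{dist}(\Delta,V^c)\ge r$, and all $A\subset V^c$,
$$\frac{dP(\omega_\Delta\in\cdot\mid\omega_{V^c}=\eta)}{dP(\omega_\Delta\in\cdot\mid\omega_{V^c}=\eta')}\le e^{C_0I(\Delta,A)}$$
for almost all pairs $\eta,\eta'$ that agree on $V^c\setminus A$.

This is Guo's condition [7]. It holds for finite-range-dependent environments and for Dobrushin–Shlosman strongly mixing Gibbs fields [11, Lemma 9]. Guo states it for $r$-Markov fields, but we do not use the Markov property.

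**Theorem.** *Assume that $P$ is uniformly elliptic and satisfies $(*)$.*

**(a)** *There are a deterministic unit vector $\ell$ and constants $v_+,v_-\ge0$ such that, $\mathbb P$-almost surely,*
$$\lim_{n\to\infty}\frac{X_n}{n}=v_+\ell\,1_{A_\ell}-v_-\ell\,1_{A_{-\ell}}.$$
*If $\mathbb P(A_\ell\cup A_{-\ell})<1$, then $v_+=v_-=0$.*

**(b)** *If $d\ge4$, then $v_+v_-=0$.*

### Previous results

For i.i.d. environments, (a) comes from the work of Sznitman and Zerner [13] and Zerner [14]. Berger [1] proved (b) for $d\ge5$. For $d=2$ it follows from the zero–one law of Zerner and Merkl [15].

For mixing environments, laws of large numbers under ballisticity assumptions were proved by Comets and Zeitouni [3] and Rassoul-Agha [11]. Rassoul-Agha [12] deduced (a) from a large deviation principle, under a hypothesis slightly stronger than $(*)$. Guo [7, Theorem 2] proved (a) under $(*)$, and (b) for $d\ge5$. To my knowledge, his is the only previous proof in this generality.

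Two 2026 preprints of OpenAI [9, 10] give the zero–one law $\mathbb P(A_\ell)\in\{0,1\}$ in $d\ge3$, for i.i.d. and for finite-range-dependent environments. Together with (a), this gives a deterministic velocity in those classes, which is stronger than (b). Those proofs use exactly independent regeneration pieces, together with entropy and martingale estimates, and do not cover $(*)$. Holmes and Salisbury [8] obtain a deterministic velocity for two-valued i.i.d. environments.

### What is new

The main contribution is the proof. The case $d=4$ of (b) also appears to be new under $(*)$. We make no claim about (b) for $d=2,3$.

* **Part (a).** Guo refines a combinatorial lemma of Zerner, constructs approximate regeneration times, bounds their mean displacement, proves a law of large numbers for almost i.i.d. sequences, and finally removes the approximation. We replace all of this by one weak limit of empirical measures, followed by Lévy's zero–one law (§3–4).
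* **Part (b).** Guo couples a chain of regeneration slabs with infinite memory to independent variables, and uses heat kernel bounds for both a forward and a reversed path. We need one bound, for the forward path only, obtained by changing the directions of some sideways steps (§5). The past of the walk is treated as a deterministic path with nonzero speed (§6).

Only textbook results are quoted: Birkhoff's ergodic theorem, Prokhorov's theorem, the strong law for bounded martingale differences, Lévy's zero–one law and Fourier inversion.

Several ideas are borrowed. Free steps are the coins of Comets and Zeitouni [3]. That a fast path interacts boundedly with the half-space behind it is used in [7, 11]. Counting along residue classes appears in [7, 14], and the stationary law is built by the Krylov–Bogolyubov method. The reduction to a line follows Goergen [6]. The plan of playing non-intersection against Lévy's law is Berger's [1]. The threshold $d\ge4$ for intersections of ballistic paths is familiar from [2], and the Fourier bound is classical [5].

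### Conventions

The notation $a=e^{\pm s}b$ means $e^{-s}b\le a\le e^sb$. Constants $C$ may change from line to line. We write $\mathcal F_\Lambda=\sigma(\omega_x:x\in\Lambda)$.

## 2. Gluing two paths

We use $(*)$ only through the following consequence.

**Lemma 1.** *Let $\Delta,\Lambda,A$ be disjoint finite sets with $\operatorname{dist}(\Delta,\Lambda\cup A)\ge r$. For every bounded $\mathcal F_\Delta$-measurable $f\ge0$,*
$$E[f\mid\mathcal F_{\Lambda\cup A}]=e^{\pm C_0I(\Delta,A)}\,E[f\mid\mathcal F_\Lambda].$$

*Proof.* For large $n$, apply $(*)$ with $A_n=A\cup\{x:\|x\|>n\}$ in place of $A$, and with $V^c=\Lambda\cup A_n$. Averaging over $\eta'$ given its values on $\Lambda$ yields
$$E[f\mid\mathcal F_{V^c}]=e^{\pm C_0I(\Delta,A_n)}E[f\mid\mathcal F_\Lambda].$$
Take conditional expectations given $\mathcal F_{\Lambda\cup A}$ and let $n\to\infty$. ∎

For a unit vector $\ell$ and $b\in\mathbb R$ we also have
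$$I(\{x\},\{y:y\cdot\ell\le b\})\le Ce^{-\gamma(x\cdot\ell-b)/2},\tag{1}$$
because $\|x-y\|\ge x\cdot\ell-b$ on this half-space and $\sum_ye^{-\gamma\|y\|/2}<\infty$.

### Words

Put $\varepsilon=\kappa/2$. A *letter* is a unit step $e$, marked either *free* or *ordinary*. Given $\omega$, let the walk at $x$ use the free letter $e$ with probability $\varepsilon$, and the ordinary letter $e$ with probability $\omega(x,e)-\varepsilon$. The law of $(X_n)$ is unchanged, and every letter has probability at least $\varepsilon$. The marks matter only in §5.

A *word* $\beta$ is a finite or infinite sequence of letters, and $X_n(\beta)$ is the sum of its first $n$ steps. We regard $\mathbb P$ as a law on infinite words. For a finite word $\alpha$:

* $[\alpha]$ is the set of infinite words beginning with $\alpha$;
* $\mathbb P_\alpha$ is the conditional law, given $[\alpha]$, of the word that follows $\alpha$;
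* $S_\alpha$ is the set of sites visited by $\alpha$, when $\alpha$ is translated so as to *end* at $0$.

Let $\mathcal G_n$ be generated by the first $n$ letters. Lévy's zero–one law [4] says that $\mathbb P(F\mid\mathcal G_n)\to1_F$ almost surely, for every event $F$. Hence
$$F\text{ holds a.s. on the event }\Big\{\limsup_n\mathbb P(F\mid\mathcal G_n)>0\Big\}.\tag{2}$$
If $F$ is unaffected by adding or deleting a finite prefix, then $\mathbb P(F\mid\mathcal G_n)=\mathbb P_\alpha(F)$, where $\alpha$ consists of the first $n$ letters.

We will twice pass from finite to infinite words, as follows.

**Extension principle.** *Let $D$ be a set of words that contains a word exactly when it contains all its finite prefixes. Suppose two probability measures satisfy $\mu([\beta])=e^{\pm b}\mu'([\beta])$ for all finite $\beta\in D$. Then $\mu(F)=e^{\pm b}\mu'(F)$ for every measurable set $F$ of infinite words in $D$.*

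Indeed, let $D^{(M)}$ be the event that the prefix of length $M$ is in $D$. If $F'$ depends on finitely many letters, summing over cylinders gives the comparison on $F'\cap D^{(M)}$ for large $M$. Let $M\to\infty$ and apply the monotone class theorem.

### The gluing lemma

For a finite word $\alpha$ and $N\ge0$, let $D_N(\alpha)$ be the set of words $\beta$ such that
$$\sum_{n\ge N}I(\{X_n(\beta)\},S_\alpha)\le e^{-\gamma r}.\tag{3}$$
For finite $\beta$ the sum stops at its length. These are the continuations that stay away from $\alpha$ from time $N$ on.

**Lemma 2.** *Let $b_N=C_0+N\log(1/\varepsilon)$. Then*
$$\mathbb P_\alpha(F)=e^{\pm b_N}\mathbb P(F)$$
*if $F=[\beta]$ for a finite $\beta\in D_N(\alpha)$, or if $F$ is a measurable set of infinite words in $D_N(\alpha)$.*

*Proof.* By the extension principle it suffices to treat $F=[\beta]$. Let $\alpha$ end at $0$ and let $\beta$ start there. Let $g(\omega)$ be the product of the probabilities of the letters of $\alpha$. Let $f(\omega)$ be the same product for $\beta$, omitting its first $N$ letters. The omitted factors have product in $[\varepsilon^N,1]$, so
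$$\mathbb P([\alpha])=Eg,\qquad \varepsilon^NEf\le\mathbb P([\beta])\le Ef,\qquad \varepsilon^NE[fg]\le\mathbb P([\alpha\beta])\le E[fg].$$
By (3), the set $\Delta=\{X_n(\beta):n\ge N\}$ is at distance at least $r$ from $S_\alpha$, and $I(\Delta,S_\alpha)\le1$. Lemma 1 with $\Lambda=\emptyset$ gives $E[fg]=e^{\pm C_0}Ef\,Eg$. The claim follows. ∎

Fix a unit vector $\ell$. A time $t$ is a *record* if $X_t\cdot\ell>X_s\cdot\ell$ for all $s<t$. For an integer $K\ge1$, call a word *$K$-steep* if
$$X_n\cdot\ell\ge n/K-K\quad\text{for all }n\text{ up to its length}.$$
Let $B_K$ be the set of infinite $K$-steep words, and put
$$B=\bigcup_KB_K=\Big\{\liminf_n X_n\cdot\ell/n>0\Big\}.$$

If $\alpha$ ends at a record, then $S_\alpha\subset\{y:y\cdot\ell\le0\}$. By (1), every $K$-steep word then lies in $D_N(\alpha)$, for some $N=N(K)$ independent of $\alpha$. So there are constants $c_K$ such that, **whenever $\alpha$ ends at a record,**
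$$\mathbb P_\alpha(F)=e^{\pm c_K}\mathbb P(F)\quad\text{if }F\subset B_K,\text{ or if }F=[\beta]\text{ with }\beta\text{ finite and }K\text{-steep}.\tag{4}$$

## 3. A stationary version of the walk

Keep $\ell$ fixed. Let $0=t_0<t_1<\cdots$ be the records, with $t_k=\infty$ if there is no $k$-th record. A word with infinitely many records splits at these times into *pieces*. The possible pieces form a countable set $\mathcal R$, which we give the discrete topology. We identify such words with elements of $\mathcal R^{\mathbb N}$, and let $\sigma$ be the shift that deletes the first piece. Each piece increases $X\cdot\ell$ by an amount in $(0,1]$.

**Proposition 3.** *Let $a>0$ and suppose that $\mathbb P(\limsup_n X_n\cdot\ell/n>a)>0$. Then there is a $\sigma$-invariant probability measure $\nu$ on $\mathcal R^{\mathbb N}$ such that:*

1. *$\int t_1\,d\nu<\infty$;*
2. *$\nu(\liminf_n X_n\cdot\ell/n\ge a)>0$;*
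3. *$\nu$ and $\mathbb P(\,\cdot\cap B)$ have the same null sets.*

*Proof.* **Step 1: choose one typical word.** Let $\beta$ be a $K$-steep word of finite length $m\ge1$. Let $Y_k$ be the indicator that $t_k<\infty$ and the $m$ letters after time $t_k$ spell $\beta$.

The variable $Y_k$ is $\mathcal G_{t_{k+m}}$-measurable. So along each residue class of $k$ modulo $m$, the variables $Y_k-\mathbb E[Y_k\mid\mathcal G_{t_k}]$ are bounded martingale differences, and their averages tend to $0$ almost surely. By (4), almost surely on the event that all $t_k$ are finite,
$$\text{every limit point of }\ \frac1M\sum_{k<M}Y_k\ \text{ equals }\ e^{\pm c_K}\mathbb P([\beta]).\tag{5}$$
There are countably many pairs $(K,\beta)$. We can therefore fix a word $w$ that has $\limsup_n X_n\cdot\ell/n>a$ and satisfies (5) for all of them.

**Step 2: take a limit of its empirical measures.** Put $\nu_M=\frac1M\sum_{k<M}\delta_{\sigma^kw}$. If $X_n(w)\cdot\ell\ge an$, then the last record $t_M\le n$ satisfies $X_{t_M}(w)\cdot\ell\ge an\ge at_M$. Hence for infinitely many $M$,
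$$\int(X_{t_1}\cdot\ell-at_1)\,d\nu_M\ge0.\tag{6}$$

For these $M$ we have $\int t_1\,d\nu_M\le1/a$. There are finitely many pieces of each length, so the laws of the first piece are tight. The measures $\nu_M\circ\sigma^{-j}$ and $\nu_M$ differ by at most $j/M$ on every set. Therefore every coordinate is tight, and a subsequence converges weakly to a $\sigma$-invariant law $\nu$.

The integrand in (6) is continuous and bounded above, so (6) also holds for $\nu$. In particular $\int t_1\,d\nu\le1/a$, which is assertion 1.

**Step 3: properties of the limit.** By Birkhoff's theorem, $\nu$-almost surely,
$$t_k/k\to\bar t\in[1,\infty),\qquad X_{t_k}\cdot\ell/k\to\bar x>0.$$
Here $\bar x>0$ because it is a conditional expectation of the strictly positive variable $X_{t_1}\cdot\ell$. Since $t_{k+1}/t_k\to1$ and steps are bounded, $X_n\cdot\ell/n\to\bar x/\bar t$. Thus $\nu(B)=1$. Also $\int(\bar x-a\bar t)\,d\nu\ge0$ by (6), which gives assertion 2.

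A cylinder $[\beta]$ depends on finitely many pieces, so its indicator is continuous on $\mathcal R^{\mathbb N}$. Hence (5) gives $\nu([\beta])=e^{\pm c_K}\mathbb P([\beta])$ for every finite $K$-steep $\beta$. By the extension principle, $\nu$ and $\mathbb P$ have the same null subsets of each $B_K$. Since $\nu(B)=1$, assertion 3 follows. ∎

## 4. Proof of part (a)

For each unit vector $\ell$ put
$$v(\ell)=\operatorname*{ess\,sup}\ \limsup_n\frac{(X_n\cdot\ell)^+}{n},\qquad U_\ell=\Big\{\sup_nX_n\cdot\ell=\infty\Big\}.$$
We claim that
$$\frac{(X_n\cdot\ell)^+}{n}\longrightarrow v(\ell)\,1_{U_\ell}\qquad\mathbb P\text{-a.s.}\tag{7}$$

This is clear off $U_\ell$, and also if $v(\ell)=0$. Otherwise take $0<a<v(\ell)$ and let $F=\{\liminf_n X_n\cdot\ell/n\ge a\}$. By Proposition 3, $\mathbb P(F\cap B_K)>0$ for some $K$. By (4),
$$\mathbb P_\alpha(F)\ge e^{-c_K}\mathbb P(F\cap B_K)$$
whenever $\alpha$ ends at a record. On $U_\ell$ there are infinitely many records, so $F$ holds almost surely on $U_\ell$, by (2). Letting $a\uparrow v(\ell)$ proves (7).

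Applying (7) to $\pm e_1,\dots,\pm e_d$ shows that $Z=\lim_n X_n/n$ exists almost surely. Suppose the support of its law contained linearly independent vectors $z,z'$. Then some unit vector $\ell$ would satisfy $0<z\cdot\ell<z'\cdot\ell$. This is impossible, because $(Z\cdot\ell)^+\in\{0,v(\ell)\}$ almost surely. So $Z$ lies on a deterministic line $\mathbb R\ell$. With $v_\pm=v(\pm\ell)$, (7) gives
$$Z=v_+\ell\,1_{U_\ell}-v_-\ell\,1_{U_{-\ell}}.$$
If $v_+>0$, then $U_\ell=A_\ell$ almost surely by (7), and likewise for $v_-$. This proves the formula in (a).

Finally, fix $i,j\in\mathbb N$. By ellipticity, $\mathbb P(\sup_sX_s\cdot\ell>j\mid\mathcal G_n)$ is at least a positive constant, depending on $i,j$, whenever $X_n\cdot\ell\ge-i$. By (2), it follows that $U_\ell$ holds almost surely off $A_{-\ell}$. Hence $v_+>0$ implies $\mathbb P(A_\ell\cup A_{-\ell})=1$. By symmetry, so does $v_->0$. ∎

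## 5. A ballistic walk spreads sideways

Call $h(x)=x\cdot e_1$ the *height* of $x$, and call the steps $\pm e_2,\dots,\pm e_d$ *horizontal*. In this section, records and steepness refer to the direction $e_1$.

**Proposition 4.** *Suppose that $v(e_1)>0$. There are an event $\Gamma\subset A_{e_1}$ with $\mathbb P(\Gamma)>0$ and a constant $C$ such that, for all large $n$ and all $x\in\mathbb Z^d$,*
$$\mathbb P(\Gamma,\ X_n=x)\le q_n\,\mathbb P\big(h(X_n)=h(x)\big),\qquad q_n=C\Big(\frac{\log n}{n}\Big)^{(d-1)/2}.$$

The idea is to find about $n/\log n$ free horizontal steps whose directions are, up to a bounded factor, a mixture of independent variables.

*Proof.* **Step 1: junctions have positive density.** Take $\nu$ from Proposition 3, with $\ell=e_1$ and $a=v(e_1)/2$. Fix $K$ with $\mathbb P(B_K)>0$. Let $R$ be the word consisting of $m=K+r$ free steps $e_1$.

Say that a word has *type J* if it equals $\xi R\beta$, where $\xi$ is a free horizontal letter and $\beta$ is $K$-steep. A *junction* of a finite or infinite word is a record time after which the rest of the word has type J. The junctions of a word are determined by its sequences of heights and marks.

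Free letters have probability $\varepsilon$ in every environment. So the set $J$ of infinite words of type J satisfies
$$\mathbb P(J)=(2d-2)\,\varepsilon^{m+1}\,\mathbb P(B_K)>0.$$
Since $J\subset B$, Proposition 3 gives $\nu(J)>0$. Apply Birkhoff's theorem to $1_J$ and to $t_1$. It shows that, with positive $\nu$-probability, the junctions have positive density in $\mathbb N$. By Proposition 3 again, this also has positive $\mathbb P$-probability.

A junction $t\le n-m-1$ of an infinite word is a junction of its prefix of length $n$. So there are $\delta\in(0,1)$, $n_0$ and an event $\Gamma\subset B\subset A_{e_1}$ with $\mathbb P(\Gamma)>0$, on which every prefix of length $n\ge n_0$ has at least $\delta n$ junctions.

**Step 2: classes of words.** Fix a large $n$ and put
$$L=\lceil2\gamma^{-1}\log n\rceil,\qquad k=\lfloor\delta n/L\rfloor.$$
Take a word of length $n$ with at least $\delta n$ junctions. Cut it at its junctions numbered $L,2L,\dots,kL$, to write it as
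$$w_\xi=\beta_0\;\xi_1R\,\beta_1\;\xi_2R\,\beta_2\cdots\xi_kR\,\beta_k .$$
No cut falls inside a copy of $R$, since the step after a junction is horizontal. The words $\beta_1,\dots,\beta_k$ are $K$-steep.

Replacing $\xi=(\xi_1,\dots,\xi_k)$ by other free horizontal letters changes no height and no mark, and hence no junction. So the words of length $n$ with at least $\delta n$ junctions are partitioned into *classes*. Within a class the $\beta_j$ are fixed and $\xi$ takes all $(2d-2)^k$ values.

We will show that in each class
$$\sum_{\xi:\,X_n(w_\xi)=x}\mathbb P([w_\xi])\le Ck^{-(d-1)/2}\sum_\xi\mathbb P([w_\xi]).\tag{8}$$
Here and below, constants do not depend on $n$, $x$, $\xi$ or the class. The final height is constant on each class. Summing (8) over the classes with final height $h(x)$ therefore proves the proposition.

**Step 3: a product formula.** Fix a class. Let $H_1<\dots<H_k$ be the heights at the cuts. Junctions are records, so $H_j-H_{j-1}\ge L$. Let $\Delta_j$ be the set of sites visited by the block $\beta_j$ within $w_\xi$.

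For $j\ge1$, the sets $\Delta_0,\dots,\Delta_{j-1}$ lie at heights at most $H_j$. After $i$ steps, the block $\beta_j$ is at height at least $H_j+r+i/K$. So the sets $\Delta_j$ are at mutual distance at least $r$. Summing (1) over $i$ gives
$$I(\Delta_j,\Delta_{j-1})\le C,\qquad I(\Delta_j,\Delta_0\cup\dots\cup\Delta_{j-2})\le Ce^{-\gamma L/2}\le C/n.\tag{9}$$

Let $\eta_j$ be the environment on $\Delta_j$, indexed relative to the starting point of the block $\beta_j$. By translation invariance:

* the law $\mu_j$ of $\eta_j$ under $P$ does not depend on $\xi$;
* the law of $(\eta_{j-1},\eta_j)$ under $P$ depends on $\xi$ only through $\xi_j$.

Apply Lemma 1 with $\Delta=\Delta_j$, $\Lambda=\emptyset$ and $A=\Delta_{j-1}$. By (9), the law of $(\eta_{j-1},\eta_j)$ has a density
$$\rho_j(\xi_j;\eta_{j-1},\eta_j)\in[e^{-C},e^C]$$
with respect to $\mu_{j-1}\otimes\mu_j$.

Apply Lemma 1 again, now with $\Lambda=\Delta_{j-1}$ and $A=\Delta_0\cup\dots\cup\Delta_{j-2}$. By (9), the conditional law of $\eta_j$ given $\eta_0,\dots,\eta_{j-1}$ is
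$$e^{\pm C/n}\rho_j(\xi_j;\eta_{j-1},\eta_j)\,\mu_j(d\eta_j).$$
There are $k\le n$ such error factors, so their product is $e^{\pm C}$.

All letters outside the blocks are free. Hence the probability of $[w_\xi]$ in a given environment is a function $f(\eta_0,\dots,\eta_k)\ge0$, and this function is the same for every $\xi$. We conclude that
$$\mathbb P([w_\xi])=e^{\pm C}\int f(\eta)\prod_{j=1}^k\rho_j(\xi_j;\eta_{j-1},\eta_j)\ \mu_0(d\eta_0)\cdots\mu_k(d\eta_k).\tag{10}$$

**Step 4: independent steps.** Fix $\eta$. Normalize $\rho_j(\,\cdot\,;\eta_{j-1},\eta_j)$ to a probability $\pi_j$ on the horizontal steps. All its masses are at least a constant $p>0$ that does not depend on $j$ or $\eta$. Keeping only the terms with $e'=-e$, we get
$$1-|\hat\pi_j(\theta)|^2=\sum_{e,e'}\pi_j(e)\pi_j(e')\big(1-\cos(\theta\cdot(e-e'))\big)\ge4p^2\sum_{i=2}^d\sin^2\theta_i .$$
By Fourier inversion, every atom of $\pi_1*\dots*\pi_k$ is at most
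$$\Big(\frac1{2\pi}\int_{-\pi}^{\pi}e^{-2p^2k\sin^2s}\,ds\Big)^{d-1}\le Ck^{-(d-1)/2}.$$
The endpoint $X_n(w_\xi)$ is a fixed vector plus $\xi_1+\dots+\xi_k$. Thus, for every $\eta$,
$$\sum_{\xi:\,X_n(w_\xi)=x}\ \prod_j\rho_j\le Ck^{-(d-1)/2}\sum_\xi\prod_j\rho_j .$$
Multiplying by $f(\eta)$, integrating, and using (10) on both sides gives (8). ∎

## 6. Proof of part (b)

Let $d\ge4$ and suppose that $v_+v_->0$. By the definition of $v_\pm$, both velocities $v_+\ell$ and $-v_-\ell$ have positive probability. Relabel the coordinates so that $\ell\cdot e_1\ne0$. Then $v(e_1)>0$ and $u:=v(-e_1)>0$. We show that a walk descending at speed $u$ has, infinitely often, a fixed chance of turning round for good.

**Avoiding a given past.** Take $\Gamma$ and $q_n$ from Proposition 4. Since $d\ge4$, we have $\sum_nq_n<\infty$. For large $n$ and any $y\in\mathbb Z^d$, summing that proposition over the horizontal coordinates of $x$ gives
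$$\mathbb E\big[e^{-\gamma\|X_n-y\|};\Gamma\big]\le Cq_n\,\mathbb E\,e^{-\gamma|h(X_n)-h(y)|}.$$
Apply Markov's inequality to the sum in (3). For large $N$ and every finite word $\alpha$, this yields
$$\mathbb P\big(\Gamma\setminus D_N(\alpha)\big)\le\sum_{y\in S_\alpha}\phi_N(h(y)),\qquad \phi_N(i):=C\sum_{n\ge N}q_n\,\mathbb E\,e^{-\gamma|h(X_n)-i|}.\tag{11}$$
Moreover,
$$s_N:=\sum_{i\in\mathbb Z}\phi_N(i)\le C\sum_{n\ge N}q_n\longrightarrow0.$$
Fix $N$ so large that $s_N/u<\mathbb P(\Gamma)/2$.

**Averaging along a descending path.** Let $w$ be any infinite word whose positions $x_t=X_t(w)$ satisfy $h(x_t)/t\to-u$. Let $T_j$ be its first time at height $-j$, so that $T_j/j\to1/u$. Let $\alpha_j$ be its prefix of length $T_j$. The sites of $S_{\alpha_j}$ are $x_t-x_{T_j}$ for $t\le T_j$, and they have heights $h(x_t)+j$. By (11),
$$\frac1M\sum_{j=1}^M\mathbb P\big(\Gamma\setminus D_N(\alpha_j)\big)\le\frac1M\sum_{t=0}^{T_M}\sum_{j\in\mathbb Z}\phi_N\big(h(x_t)+j\big)=\frac{T_M+1}{M}\,s_N\longrightarrow\frac{s_N}{u}<\frac{\mathbb P(\Gamma)}2 .$$
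Hence $\mathbb P(\Gamma\cap D_N(\alpha_j))\ge\mathbb P(\Gamma)/2$ for infinitely many $j$. For these $j$, Lemma 2 gives
$$\mathbb P_{\alpha_j}(A_{e_1})\ge\mathbb P_{\alpha_j}\big(\Gamma\cap D_N(\alpha_j)\big)\ge e^{-b_N}\,\mathbb P(\Gamma)/2 .$$

By (2), the event $A_{e_1}$ therefore holds almost surely on $\{h(X_n)/n\to-u\}$. These two events are disjoint, and the second has positive probability. This contradiction proves (b). ∎
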